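\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\flm}{\textsc{Facility Location with Matching}\xspace}
\newcommand{\FLM}{\textsc{FLM}\xspace}
\newcommand{\UFL}{\textsc{UFL}\xspace}
\newcommand{\Sample}{\textsc{Sample}\xspace}
\newcommand{\open}{\mathrm{open}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\hv}{\mathrm{hv}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}

\title{An Optimal Bifactor Approximation for\\ Facility Location with Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

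\begin{document}
\maketitle

\begin{abstract}
In \flm, one opens facilities, chooses a maximum matching in a compatibility graph on the clients, and connects the two clients of each matched pair to a common open facility. We determine the exact trade-off between opening cost and assignment cost for this problem once the opening factor $\gamma$ exceeds an absolute constant: the best possible assignment factor is $2+e^{-2\gamma}$.

Our main result is an algorithm that attains this factor on every compatibility graph. It rounds the linear programming (LP) relaxation of Abbasi, B\"ohm, Byrka, Mohammadi, and Shin. The algorithm lets the sampling rate of each facility react to earlier samples around it, and it chooses the matching only after the facilities are open.

The matching NP-hardness holds for every $\gamma\ge1$, already for bipartite graphs with a perfect matching, and it rules out any single-factor ratio below $2.0176$. Hence, for large $\gamma$, general graphs are exactly as hard as perfectly matchable ones. Our constant is very large, and the optimal single-factor ratio remains open.
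\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of a facility location solution has two parts, and much of the theory concerns the trade-off between them. A $(\lambda_f,\lambda_c)$-approximation algorithm loses a factor $\lambda_f$ on the opening cost and a factor $\lambda_c$ on the assignment cost. For \textsc{Uncapacitated Facility Location} (\UFL), it is hard to go below the curve $(\gamma,1+2e^{-\gamma})$~\cite{GK,JMS}. Byrka and Aardal~\cite{BA} reached this curve for all $\gamma\ge1.678$, and their algorithm underlies Li's $1.488$-approximation~\cite{Li}. The diagonal point $\gamma\approx1.463$ was reached only recently~\cite{OAI,HMM}.

Abbasi, B\"ohm, Byrka, Mohammadi, and Shin~\cite{ABBMS} introduced \flm (\FLM) to model match-making services. Clients are served in pairs, the pairs must form a maximum matching in a given graph, and both clients of a pair must use the same facility. They obtained a $3.868$-approximation in general and a $2.218$-approximation when the graph has a perfect matching. In bifactor terms, their analyses give $(\gamma,\,3+6e^{-\gamma/2})$ and $(\gamma,\,2+2e^{-\gamma})$, respectively, for large $\gamma$. Their lower bound is the one inherited from \UFL.

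This leaves two basic questions. What does the matching constraint really cost? And is there a further price for graphs without a perfect matching, where an algorithm must also decide which clients to serve? Abbasi et al.\ point out that the factor $3$ on the assignment cost is locally tight for their method, which fixes the matching in advance.

\paragraph{Our contribution.}
We answer both questions exactly for all sufficiently large $\gamma$. In Section~\ref{sec:alg} we give a $(\gamma,\,2+e^{-2\gamma})$-approximation LP-rounding algorithm for arbitrary compatibility graphs (Theorem~\ref{thm:alg}). It uses the relaxation of~\cite{ABBMS} unchanged, which we recall in Section~\ref{sec:lp}. In Section~\ref{sec:hard} we show that it is NP-hard to improve the factor $2+e^{-2\gamma}$ for any $\gamma\ge1$, even on perfectly matchable bipartite graphs (Theorem~\ref{thm:hard}). Thus $2+e^{-2\gamma}$ has the role in \FLM that $1+2e^{-\gamma}$ has in the theorem of Byrka and Aardal.

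To see where the factor comes from, suppose that the LP serves every client at distance $1$, so that it pays $2$ per pair. Sample facilities at $\gamma$ times their LP values. A pair pays at most $4$ if one of its clients has a sampled facility at distance $1$. When the two clients use essentially different facilities, this fails with probability $e^{-2\gamma}$. If the pair then pays $6$, the ratio is $2+e^{-2\gamma}$.

There are two obstacles to this calculation. First, the usual clustering only provides a facility within distance $3$ of one client, for which the pair may pay $8$. The budget leaves no room to buy better backups. We instead let each facility raise its sampling rate when few samples fell near it, and lower the rate otherwise. This does not increase the expected rate. It does make failures less likely, and the improvement pays for the bad backups on average.

Second, a client that is only fractionally matched has less than one unit of facilities around it. Some pairs then fail too often, and others lose a factor $3$. We pay for these losses by letting unmatched clients replace matched ones after the facilities are open.

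Our result stops short of the single-factor problem. The constant above which Theorem~\ref{thm:alg} applies is very large, so the theorem does not improve the ratios $3.868$ and $2.218$. For the single-factor problem we obtain only the lower bound $2.0176$. Some restriction on $\gamma$ is necessary on general graphs (Proposition~\ref{prop:star}). We discuss the remaining range in Section~\ref{sec:concl}.

\paragraph{Further related work.}
\FLM generalizes the even-constrained problem of Kim, Shin, and An~\cite{KSA}. Our clustering step is the standard one of~\cite{STA,CS}. Computing the matching last is also what~\cite{ABBMS} do for perfectly matchable graphs. Reducing the fractional opening near an opened facility is the basis of the iterative rounding of Byrka et al.~\cite{BGH}, and a reduction that tapers with distance appears in~\cite{OAI,HMM}. Our feedback step is related in spirit, but it is applied only once and uses none of their analysis. We resolve conflicts between replacements by random priorities, as in contention resolution schemes~\cite{CVZ}. The hardness proof follows Feige~\cite{Feige} and Guha and Khuller~\cite{GK}, with a compatibility graph placed on Feige's partition system.

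\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An instance $(F,V,E,f,d)$ consists of facilities $F$ with opening costs $f\ge0$, clients $V$, a compatibility graph $(V,E)$, and a metric $d$ on $F\cup V$. Distinct points may be co-located. We assume $E\neq\emptyset$. For $e=\{u,v\}\in E$, let $d(i,e):=d(i,u)+d(i,v)$. For $S\subseteq F$, let $d(S,\cdot):=\min_{i\in S}d(i,\cdot)$.

A solution consists of a set $S\subseteq F$ and a maximum matching $M$. Its opening cost is $\sum_{i\in S}f(i)$, its assignment cost is $\sum_{e\in M}d(S,e)$, and the goal is to minimize their sum. An algorithm is a \emph{$(\lambda_f,\lambda_c)$-approximation} if its expected total cost is at most $\lambda_f$ times the opening cost plus $\lambda_c$ times the assignment cost of every solution.

\paragraph{Poisson processes.}
We use the following standard facts; see, e.g.,~\cite{LP}.

\begin{proposition}\label{prop:poisson}
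Let $\Pi$ be a Poisson process of rate $t$ on a finite measure space $(\Omega,\mu)$, let $Q\subseteq\Omega$, and let $\varphi$ be a bounded function on $\Omega$.
\begin{enumerate}
\item[(a)] The sum $\sum_{z\in\Pi}\varphi(z)$ has mean $t\int\varphi\,d\mu$ and variance $t\int\varphi^2\,d\mu$. Moreover,
\[
\E\Big[\I[\Pi\cap Q=\emptyset]\,e^{\sum_{z\in\Pi}\varphi(z)}\Big]=\exp\Big(-t\mu(Q)+t\int_{\Omega\setminus Q}(e^{\varphi}-1)\,d\mu\Big).
\]
\item[(b)] If $\varphi\ge0$, $\mu(Q)\le s$, and $ts\ge1$, then $\E[\max_{z\in\Pi\cap Q}\varphi(z)]\ge\frac1{2s}\int_Q\varphi\,d\mu$, where an empty maximum is $0$.
\item[(c)] (Mecke's formula.) Seen from one of its points, the rest of $\Pi$ is again a Poisson process of rate $t$.
\end{enumerate}
\end{proposition}

For (b), take a uniformly random point of $\Pi\cap Q$ when there is one, and use that $(1-e^{-ts})/s$ decreases in $s$.

\section{LP relaxation}\label{sec:lp}

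Let $P_{\mathrm{MM}}$ be the convex hull of the maximum matchings of $(V,E)$. The following relaxation from~\cite{ABBMS} can be solved in polynomial time:
\begin{align}
\min\quad & \textstyle\sum_{i\in F}f(i)\,y_i+\sum_{i\in F}\sum_{e\in E}d(i,e)\,x_{i,e} \tag{$\mathrm{LP}_{\mathrm{FLM}}$}\label{lp}\\
\text{s.t.}\quad & \textstyle\big(\sum_{i\in F}x_{i,e}\big)_{e\in E}\in P_{\mathrm{MM}}, \nonumber\\
& \textstyle x_{i,v}:=\sum_{e\ni v}x_{i,e}\le y_i, &&\forall i\in F,\ v\in V,\nonumber\\
& x,y\ge0.\nonumber
\end{align}
We write $\open(y)$ and $\conn(x)$ for the two terms of the objective. A \emph{$(\lambda_f,\lambda_c)$-approximation LP-rounding algorithm} turns any feasible $(x,y)$ into a solution of expected cost at most $\lambda_f\open(y)+\lambda_c\conn(x)$. For rational factors, minimizing this expression over the LP yields a $(\lambda_f,\lambda_c)$-approximation.

Fix a feasible $(x,y)$. We may assume $y_i\le1$ for all $i$, since truncating $y$ at $1$ preserves feasibility.

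\paragraph{Triples.}
A \emph{triple} $\tau=(i,u,v)$ consists of a facility $i_\tau=i$ and an edge $e_\tau=\{u,v\}$ with $x_\tau:=x_{i,e_\tau}>0$. Its cost is $c_\tau:=d(i,e_\tau)$. For a client $v$, let $p_v:=\sum_i x_{i,v}\le1$. If $p_v>0$, let $\E_v$ denote expectation over a facility $i$ drawn with probability $x_{i,v}/p_v$, and let $C_v:=\E_v[d(i,v)]$. For every function $\varphi$ on $F$,
\begin{equation}\label{eq:avg}
\sum_{\tau\ni v}x_\tau\,\varphi(i_\tau)=p_v\,\E_v[\varphi]=\sum_{\tau\ni v}x_\tau\,\E_v[\varphi].
\end{equation}

By the first constraint, there is a random maximum matching that contains each edge $e$ with probability $\sum_i x_{i,e}$. Label each of its edges $e$ by a facility drawn proportionally to $x_{i,e}$. This gives a random set $M$ of triples with $\Pr[\tau\in M]=x_\tau$, in which $v$ is matched with probability $p_v$. We write $M(v)$ for the triple that contains a matched client $v$. A maximum matching covers an endpoint of every edge, so
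\begin{equation}\label{eq:half}
p_u+p_v\ge1\qquad\text{for all }\{u,v\}\in E.
\end{equation}
We use $M$ only in the analysis, and we draw it independently of the algorithm.

\paragraph{The space of facility copies.}
Let $\Omega$ be the disjoint union of the intervals $[0,y_i)$, $i\in F$, with Lebesgue measure $\mu$. A point of the $i$-th interval is located at $i$, and we evaluate functions of facilities at such points accordingly. Let $\Omega_v\subseteq\Omega$ be the union of the subintervals $[0,x_{i,v})$, so that $\mu(\Omega_v)=p_v$. Finally, let
\[
B(i,\rho):=\{z\in\Omega: d(i,z)\le\rho\}\qquad\text{and}\qquad m_i(\rho):=\mu(B(i,\rho)).
\]

\section{\texorpdfstring{$(\gamma,\,2+e^{-2\gamma})$}{Bifactor}-approximation algorithm for \FLM}\label{sec:alg}

Section~\ref{sec:sample} presents the subroutine \Sample, which chooses the facilities. Section~\ref{sec:main} presents the main algorithm and bounds its assignment cost.

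Throughout this section, $\gamma$ is a sufficiently large rational number. The notation $O(\cdot)$ hides absolute constants, and $o(1)$ denotes a function of $\gamma$ alone that tends to $0$ as $\gamma\to\infty$. We set
\[
q:=e^{-2\gamma},\qquad w:=7000,\qquad T:=\gamma-w-5.
\]

\subsection{Subroutine \Sample}\label{sec:sample}

\paragraph{Subroutine description.}
The subroutine, shown in Algorithm~\ref{alg:sample}, draws four sets of points of $\Omega$.

The first set provides backups. For each client $v$ with $p_v\ge\frac12$, choose a set $K_v\subseteq\Omega_v$ of measure $\frac14$ within distance $2C_v$ of $v$. Such a set exists by Markov's inequality. Scan these clients in nondecreasing order of $C_v$, and call $K_v$ a \emph{cluster} if it is disjoint from all earlier clusters.

The second set $\Pi_2$ is a Poisson process, and the third is drawn at rates that depend on $\Pi_2$. For a facility $i$, let $R_i$ be the least $\rho$ with $m_i(\rho)\ge\frac32$. Call $i$ \emph{active} if $R_i$ exists and is positive. For an active $i$, define
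\[
\theta_i(z):=\frac{9}{wR_i}\int_{R_i}^{8R_i}\frac{\I[z\in B(i,\rho)]}{m_i(\rho)}\,d\rho ,
\]
and let $\theta_i:=0$ otherwise. The rate of $i$ in the third set is
\begin{equation}\label{eq:h}
h_i:=\Big(1-\frac{\nu_i}{4}+Y_i\Big)^+,\quad\text{where}\quad
Y_i:=w\int\theta_i\,d\mu-\sum_{z\in\Pi_2}\theta_i(z)\quad\text{and}\quad \nu_i:=w\int\theta_i^2\,d\mu .
\end{equation}
Here $Y_i$ has mean $0$ and variance $\nu_i$. It is positive when $\Pi_2$ has unusually few points near $i$.

The fourth set spends the remaining budget on a plain Poisson process.

\begin{algorithm}[h]
\caption{$\Sample(x,y)$}\label{alg:sample}
\begin{algorithmic}[1]
\State $\Pi_1\gets$ one uniform point of each cluster and a Poisson process of rate $4$ outside the clusters, all independent
\State $\Pi_2\gets$ an independent Poisson process of rate $w$ on $\Omega$
\State $\Pi_3\gets$ given $\Pi_2$, a Poisson process of rate $h_i$ on the interval of each facility $i$
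\State $\Pi_4\gets$ an independent Poisson process of rate $T$ on $\Omega$
\State \Return the set $S$ of locations of the points of $\Pi:=\Pi_1\cup\Pi_2\cup\Pi_3\cup\Pi_4$
\end{algorithmic}
\end{algorithm}

Only the number of points at each facility matters. All rates are rational, and $h_i\le 1+w\int\theta_i\,d\mu\le64$. Hence, for fixed $\gamma$, the subroutine runs in expected polynomial time.

\paragraph{Analysis.}
The next quantities measure how much the feedback helps a client $v$ with $p_v>0$. For an active $i$, let
\begin{equation}\label{eq:psi}
\psi_v(i):=\frac1{R_i}\int_{R_i}^{8R_i}\frac{9\,\mu(\Omega_v\cap B(i,\rho))-\frac14}{m_i(\rho)}\,d\rho ,
\end{equation}
and let $\psi_v(i):=0$ otherwise. Let $\Psi_v:=\E_v[\psi_v]$. Since $m_i\ge\frac32$ on the range of integration, we have $|\psi_v(i)|\le42$ and $|\Psi_v|\le42$.

\begin{lemma}\label{lem:sample}
\Sample has the following properties.
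\begin{enumerate}
\item[(a)] Every $Q\subseteq\Omega$ contains at most $\gamma\mu(Q)$ points of $\Pi$ in expectation. In particular, $\Pr[i\in S]\le\gamma y_i$.
\item[(b)] If $p_v\ge\frac12$, then $d(S,v)\le6C_v$.
\item[(c)] Let $(i,u,v)$ be a triple, $Q:=\Omega_u\cup\Omega_v$, and $\zeta:=2-\mu(Q)$. For every $B\subseteq\Omega$,
\[
\Pr[\Pi\cap(Q\cup B)=\emptyset]\le q\cdot\exp\big((\gamma+42)\zeta-\Psi_u-\Psi_v-T\mu(B\setminus Q)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $b>0$ and real $t$, we have $t^+\le(t+b)^2/(4b)$. Taking $b=1+\nu_i/4$ gives
\[
\E[h_i]\le\frac{\E[(2+Y_i)^2]}{4+\nu_i}=1 .
\]
(This is Scarf's bound~\cite{Scarf}.) The four mean rates therefore sum to at most $4+w+1+T=\gamma$.

(b) The set $K_v$ meets a cluster $K_{v'}$ with $C_{v'}\le C_v$, possibly $K_v$ itself. The point drawn from that cluster is within distance $2C_v+4C_{v'}\le6C_v$ of $v$.

(c) A cluster $K$ misses $Q$ with probability $1-4\mu(K\cap Q)\le e^{-4\mu(K\cap Q)}$. Hence $\Pi_1$ misses $Q$ with probability at most $e^{-4\mu(Q)}$. The process $\Pi_4$ misses $Q\cup B$ with probability $e^{-T\mu(Q)-T\mu(B\setminus Q)}$.

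It remains to consider $\Pi_2\cup\Pi_3$. Let $\varphi(z):=\int_Q\theta_{z'}(z)\,d\mu(z')$. Since $\theta_{z'}\le42/w$ and $\mu(Q)\le2$, we have $0\le\varphi\le1$, and so $e^\varphi-1-\varphi\le\varphi^2$. The Cauchy--Schwarz inequality gives $w\int\varphi^2d\mu\le2\int_Q\nu_{z'}\,d\mu(z')$. Dropping the positive part in \eqref{eq:h} and applying Proposition~\ref{prop:poisson}(a), we obtain
\begin{align*}
\Pr[(\Pi_2\cup\Pi_3)\cap Q=\emptyset]
&=\E\Big[\I[\Pi_2\cap Q=\emptyset]\,e^{-\int_Qh_{z'}\,d\mu(z')}\Big]\\
&\le\exp\Big(-(w+1)\mu(Q)+\frac14\int_Q\nu_{z'}\,d\mu(z')-w\int_Q\varphi\,d\mu+w\int_{\Omega\setminus Q}(e^\varphi-1-\varphi)\,d\mu\Big)\\
&\le\exp\Big(-(w+1)\mu(Q)-\int_Q\Big[w\int_Q\theta_{z'}\,d\mu-3\nu_{z'}\Big]d\mu(z')\Big).
\end{align*}

For an active facility $i'$, let $H:=\frac1{R_{i'}}\int_{R_{i'}}^{8R_{i'}}d\rho/m_{i'}(\rho)$. The Cauchy--Schwarz inequality in $\rho$ gives $\nu_{i'}\le 7\cdot81\,H/w\le H/12$. Also, $\psi_j(i')=w\int_{\Omega_j}\theta_{i'}\,d\mu-H/4$ for $j\in\{u,v\}$. Thus the expression in square brackets is at least $\psi_u(z')$ and at least $\psi_v(z')$. This also holds at inactive facilities, where all three values are $0$. The integral of the expression over $Q$ is therefore at least
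\[
\int_{\Omega_u}\psi_u\,d\mu+\int_{\Omega_v\setminus\Omega_u}\psi_v\,d\mu\ \ge\ \Psi_u+\Psi_v-42\zeta,
\]
because $\zeta=(1-p_u)+(1-p_v)+\mu(\Omega_u\cap\Omega_v)$. The sets $\Pi_1$, $\Pi_2\cup\Pi_3$, and $\Pi_4$ are independent. Multiplying the three bounds proves the claim.
\end{proof}

\subsection{Main algorithm}\label{sec:main}

\paragraph{Algorithm description.}
The algorithm opens the sampled facilities and then computes the best maximum matching for them; see Algorithm~\ref{alg:main}. The set $S$ is nonempty by \eqref{eq:half} and Lemma~\ref{lem:sample}(b).

\begin{algorithm}[h]
\caption{A $(\gamma,\,2+e^{-2\gamma})$-approximation LP-rounding algorithm for \FLM}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets\Sample(x,y)$
\State Compute a minimum-cost maximum matching $M_S$ for the edge costs $d(S,e)$
\State \Return $(S,M_S)$
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
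Let $Z:=\sum_{e\in M_S}d(S,e)$ be the assignment cost of the output. The rest of this section proves our main theorem.

\begin{theorem}\label{thm:alg}
There is an absolute constant $\gamma_0$ such that the following holds for every rational $\gamma\ge\gamma_0$. For every \FLM instance and every feasible solution $(x,y)$ to \eqref{lp}, Algorithm~\ref{alg:main} opens each facility $i$ with probability at most $\gamma y_i$, and
\[
\E[Z]\le(2+e^{-2\gamma})\,\conn(x).
\]
\end{theorem}

We give each triple a deterministic reference cost and measure deviations from it. Call a client $v$ \emph{heavy} if $p_v\ge\gamma^{-1/4}$, and \emph{light} otherwise. Let $\hv(\tau)$ be the set of heavy clients of a triple $\tau$; it is nonempty by \eqref{eq:half}. A triple is \emph{heavy} if both of its clients are heavy, and \emph{light} otherwise. When we write a light triple as $(i,u,v)$, the light client is $v$.

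For a heavy client $v$, let $r_v$ be the least $r$ such that $\mu(\{z\in\Omega_v:d(z,v)\le r\})\ge\gamma^{-1/2}$. Let
\[
\Delta_v^+:=\E_v[(d(i,v)-r_v)^+]\qquad\text{and}\qquad\Delta_v^-:=\E_v[(r_v-d(i,v))^+],
\]
so that $C_v=r_v+\Delta^+_v-\Delta^-_v$.

For a triple $\tau=(i,u,v)$, let $X_\tau:=\min\{d(S,i),d(S,u),d(S,v)\}$. The triangle inequality and $d(u,v)\le c_\tau$ give
\begin{equation}\label{eq:tri}
d(S,e_\tau)\le c_\tau+2X_\tau .
\end{equation}
Define the radius, reference cost, overshoot, and saving of $\tau$ by
\[
r_\tau:=\min_{j\in\hv(\tau)}r_j,\qquad L_\tau:=c_\tau+2r_\tau,\qquad U_\tau:=(X_\tau-r_\tau)^+,\qquad g_\tau:=\E[(L_\tau-d(S,e_\tau))^+].
\]
By \eqref{eq:tri}, we have $d(S,e_\tau)\le L_\tau+2U_\tau$.

All error terms will be charged to the following nonnegative sums:
\begin{align*}
G&:=\sum_\tau x_\tau g_\tau, & I&:=G+\sum_\tau x_\tau\sum_{j\in\hv(\tau)}(\Delta^+_j+r_j-r_\tau),\\
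W&:=\sum_{\tau\text{ light}}x_\tau r_\tau, & D&:=\sum_{\tau=(i,u,v)\text{ heavy}}x_\tau(2-p_u-p_v)\,r_\tau .
\end{align*}
Roughly, $I$ measures how far we are from the uniform situation in the introduction, while $W$ and $D$ measure the effect of unmatched clients.

Call a light triple $(i,u,v)$ \emph{critical} if $d(i,u)\le2.5\,r_u$ and $d(i,v)\le1.1\,r_u$. We split $W=W_1+W_2+W_3$. Here $W_1$ is the contribution of the critical triples, $W_2$ that of the light triples with $d(i,v)>1.1\,r_u$, and $W_3$ that of the remaining light triples.

We first bound the reference costs.

\begin{lemma}\label{lem:ref}
We have $\sum_{v\text{ heavy}}p_v\Delta^-_v\le o(1)\,I$ and $W_3\le\frac23(I-G)$. Moreover,
\[
\sum_\tau x_\tau L_\tau\le2\,\conn(x)+W_1-\tfrac1{10}W_2-\tfrac13(I-G)+o(1)\,I .
\]
\end{lemma}

\begin{proof}
Let $v\in\hv(\tau)$ and $Q:=\{z\in\Omega_v:d(z,v)<r_v\}$, so that $\mu(Q)\le\gamma^{-1/2}$. Inequality \eqref{eq:tri} and Proposition~\ref{prop:poisson}(b) for $\Pi_4$ give
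$g_\tau\ge\gamma^{1/2}\int_Q(r_\tau-d(z,v))^+d\mu(z)$. Hence
\[
\Delta_v^-=\frac1{p_v}\int_Q(r_v-d(z,v))\,d\mu(z)\le\gamma^{-1/4}(g_\tau+r_v-r_\tau).
\]
Multiplying by $x_\tau$ and summing over $\tau$ and $v\in\hv(\tau)$ proves the first claim.

A triple $(i,u,v)$ counted in $W_3$ has $d(i,u)>2.5\,r_u$, so $r_\tau=r_u\le\frac23(d(i,u)-r_u)$. By \eqref{eq:avg}, this gives $W_3\le\frac23\sum_{u\text{ heavy}}p_u\Delta_u^+\le\frac23(I-G)$.

Finally, by \eqref{eq:avg} we may replace $d(i_\tau,j)$ by $C_j=r_j+\Delta_j^+-\Delta_j^-$ for every heavy $j$ in the sum $\conn(x)=\sum_\tau x_\tau c_\tau$. This yields
\[
2\sum_\tau x_\tau r_\tau=\conn(x)-(I-G)+\sum_{v\text{ heavy}}p_v\Delta_v^-+\sum_{\tau=(i,u,v)\text{ light}}x_\tau\big(r_\tau-d(i,v)\big).
\]
The last sum is at most $W_1-\frac1{10}W_2+W_3$. Adding $\conn(x)$ to both sides and using the first two claims completes the proof.
\end{proof}

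Next we bound the overshoot. This is where the feedback in \S\ref{sec:sample} is used, and where the exact factor arises.

\begin{lemma}\label{lem:over}
$\sum_\tau x_\tau\E[U_\tau]\le\frac q2\,\conn(x)+o(1)\,(I+W+D)$.
\end{lemma}

\begin{proof}
For a light triple $\tau=(i,u,v)$, let $J_\tau:=r_\tau+\Delta_u^+$. For a heavy triple $\tau=(i,u,v)$, let
\[
J_\tau:=g_\tau+\sum_{j\in\{u,v\}}\Big(|d(i,j)-r_\tau|+\E_j\big[|d(\cdot,j)-r_\tau|\big]+(r_j-r_\tau)+(1-p_j)\,r_\tau\Big).
\]
We have $|d(\cdot,j)-r_\tau|\le|d(\cdot,j)-r_j|+(r_j-r_\tau)$. So \eqref{eq:avg} and the first claim of Lemma~\ref{lem:ref} give $\sum_\tau x_\tau J_\tau=O(I+W+D)$. We will show that every triple satisfies
\begin{equation}\label{eq:local}
\E[U_\tau]\le\sum_{j\in\hv(\tau)}\frac{q\,r_j}{2}\,\big(1+2\psi_j(i_\tau)\big)\,e^{-2\Psi_j}+o(1)\,J_\tau .
\end{equation}
This implies the lemma. Indeed, multiply \eqref{eq:local} by $x_\tau$ and sum over $\tau$. By \eqref{eq:avg}, the terms of a heavy client $j$ add up to
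\[
\tfrac q2\,p_jr_j\,(1+2\Psi_j)\,e^{-2\Psi_j}\le\tfrac q2\,p_jr_j\le\tfrac q2\,p_j(C_j+\Delta_j^-),
\]
and we conclude by the first claim of Lemma~\ref{lem:ref}.

To prove \eqref{eq:local}, fix $\tau=(i,u,v)$ and write $r:=r_\tau$ and $J:=J_\tau$. Every $j\in\hv(\tau)$ satisfies $r_j\le r+J$ and $C_j\le r+J$. By \eqref{eq:half} and Lemma~\ref{lem:sample}(b), we always have $X_\tau\le6(r+J)$. By the definition of $r$, some $j\in\hv(\tau)$ has a set $Q_0\subseteq\Omega_j$ of measure at least $\gamma^{-1/2}$ within distance $r$ of $j$. If $\Pi_4$ meets $Q_0$, then $U_\tau=0$. The probability that it does not is at most $e^{-T/\sqrt\gamma}$.

Suppose that $J\ge r/100$, which includes all light triples. Then $\E[U_\tau]\le e^{-T/\sqrt\gamma}\cdot606\,J=o(1)J$, and the sum in \eqref{eq:local} has absolute value $O(qJ)$. So \eqref{eq:local} holds. From now on, $\tau$ is heavy and $J<r/100$. In particular, $X_\tau\le7r$.

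\emph{Step 1: the two clients have almost two units of facilities.}
Let $Q:=\Omega_u\cup\Omega_v$ and $\zeta:=2-\mu(Q)$. Every $z\in\Omega_u\cap\Omega_v$ satisfies
\[
L_\tau-d(z,e_\tau)\ge2r-\sum_{j\in\{u,v\}}\big(|d(i,j)-r|+|d(z,j)-r|\big).
\]
Apply Proposition~\ref{prop:poisson}(b) with $s=1$ to the positive part of the left-hand side. It gives
\[
r\,\mu(\Omega_u\cap\Omega_v)\le g_\tau+\frac12\sum_{j\in\{u,v\}}\big(|d(i,j)-r|+\E_j[|d(\cdot,j)-r|]\big).
\]
Adding $(2-p_u-p_v)\,r$ to both sides shows that $\zeta r\le J$. In particular, $\zeta<1/100$.

\emph{Step 2: reduction to the event that $\Pi$ misses $Q$.}
For $z\in Q$, let $d_z:=\min\{d(z,u),d(z,v)\}$. If $\Pi$ meets $Q$, then
\[
U_\tau\le\I[\Pi_4\cap Q_0=\emptyset]\cdot\sum_{z\in\Pi\cap Q}(d_z-r)^+ .
\]
The two factors are independent, since points of $Q_0$ contribute nothing to the sum. By Lemma~\ref{lem:sample}(a), the product has expectation at most $e^{-T/\sqrt\gamma}\,\gamma J=o(1)J$.

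If $\Pi$ misses $Q$, we use $U_\tau\le\int_r^{7r}\I[\Pi\cap B(i,\rho)=\emptyset]\,d\rho$. Let
\[
\eta(\rho):=\mu(B(i,\rho)\setminus Q)\qquad\text{and}\qquad\Lambda:=\int_r^{7r}e^{-T\eta(\rho)}\,d\rho\le6r .
\]
By Lemma~\ref{lem:sample}(c), this case contributes at most $q\,e^{(\gamma+42)\zeta}e^{-\Psi_u-\Psi_v}\Lambda$. Since $\zeta<1/100$, we have $q\,(e^{(\gamma+42)\zeta}-1)\le o(1)\,\zeta$. Together with $\zeta r\le J$ and the AM--GM inequality, this gives
\[
\E[U_\tau]\le\frac q2\,\Lambda\,\big(e^{-2\Psi_u}+e^{-2\Psi_v}\big)+o(1)J .
\]
As $0\le r_j-r\le J$, it now suffices to prove that
\begin{equation}\label{eq:key}
\Lambda\le r\,\big(1+2\psi_j(i)\big)+11J\qquad\text{for }j\in\{u,v\}.
\end{equation}

\emph{Step 3: the feedback pays for the backup.}
Fix $j\in\{u,v\}$. Let $\alpha(\rho):=\mu(\Omega_j\cap B(i,\rho))$ and $\rho_0:=2r+10J\le2.1\,r$.

Both $d(i,u)$ and $d(i,v)$ are at most $r+J$. So a point of $\Omega_u$ outside $B(i,\rho_0)$ is farther than $r+9J$ from $u$, and likewise for $v$. By Markov's inequality, these points have total measure at most $\frac19$. It follows that $\alpha(\rho_0)\ge\frac12$ and $m_i(\rho_0)\ge\frac32$. In particular, $R:=R_i$ exists and $R\le\rho_0$.

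The process $\Pi_4$ meets $B(i,R)$ with probability at least $\frac12$, so \eqref{eq:tri} gives $r-R\le g_\tau\le J$. Hence $0.99\,r\le R\le2.1\,r$. Thus $i$ is active and $7r\le8R$. By \eqref{eq:psi},
\[
2r\,\psi_j(i)=\int_R^{8R}k(\rho)\,d\rho,\qquad\text{where}\quad k(\rho):=\frac{2r}{R}\cdot\frac{9\alpha(\rho)-\frac14}{m_i(\rho)} .
\]
We bound $k$ from below in two ranges.
\begin{itemize}
\item Let $\rho_0\le\rho\le8R$. Then $\alpha(\rho)\ge\frac12$ and $m_i(\rho)\le2+\eta(\rho)$. Hence $k(\rho)\ge4/(2+\eta(\rho))\ge e^{-T\eta(\rho)}$.
\item Let $R\le\rho<\rho_0$. Then $\frac32\le m_i(\rho)\le\alpha(\rho)+1+\eta(\rho)$. If $\eta(\rho)\le\frac14$, this forces $\alpha(\rho)\ge\frac14$, and so $k(\rho)\ge0$. If $\eta(\rho)>\frac14$, we use $k(\rho)\ge-\frac12$. In both cases, $k(\rho)\ge e^{-T\eta(\rho)}-1$.
\end{itemize}
Since $-1\le e^{-T\eta}-1\le0$, we conclude that
\begin{align*}
\Lambda&=(\rho_0-r)+\int_r^{\rho_0}\big(e^{-T\eta(\rho)}-1\big)\,d\rho+\int_{\rho_0}^{7r}e^{-T\eta(\rho)}\,d\rho\\
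&\le(r+10J)+(r-R)^++\int_R^{8R}k(\rho)\,d\rho\ \le\ r+11J+2r\,\psi_j(i).
\end{align*}
This proves \eqref{eq:key}, and with it the lemma.
\end{proof}

It remains to use the freedom in choosing the matching. Define the \emph{gain}
\[
\Gamma:=\sum_\tau x_\tau\big(L_\tau+2\,\E[U_\tau]\big)-\E[Z].
\]
An \emph{offer} is a triple $(i,u,v)$ whose clients are ordered. We read it as a proposal that $v$ replace the current partner of $u$, with the new pair served by $i$. If $v$ is unmatched in $M$, then $u$ is matched, because $M$ is a maximum matching.

\begin{lemma}\label{lem:swap}
Let $\calP$ be a set of offers, and let $0<\kappa\le T$. For a client $u$, let $\beta_u$ be the sum of $x_\tau$ over the offers $\tau=(\cdot,u,\cdot)$ in $\calP$. Then
\[
\Gamma\ge\sum_{\tau=(i,u,v)\in\calP}\frac{\kappa\,x_\tau}{1+\kappa\,(\beta_u+p_v+2/T)}\cdot\E\Big[\I[v\text{ is unmatched in }M]\,\big(L_{M(u)}-c_\tau\big)^+\Big].
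\]
\end{lemma}

\begin{proof}
Let each point of $\Pi_4$ located at $i$ \emph{issue} each offer $\tau=(i,\cdot,\cdot)\in\calP$ independently with probability $\kappa x_\tau/(Ty_i)\le1$. The expected number of issued copies of $\tau$ is $\kappa x_\tau$. Give the copies independent uniform priorities. Two copies are \emph{rivals} if they have the same first client or the same second client. A copy \emph{wins} if its priority is higher than those of all its rivals.

Consider an issued copy of $(i,u,v)$. By Proposition~\ref{prop:poisson}(c), the other points of $\Pi_4$ issue at most $\kappa(\beta_u+p_v)$ rivals of it in expectation. Its own point issues at most $\kappa(x_{i,u}+x_{i,v})/(Ty_i)\le2\kappa/T$ rivals in expectation. By Jensen's inequality, the copy wins with probability at least $1/(1+\kappa(\beta_u+p_v+2/T))$. All of this is independent of $M$.

Now draw $M$. For each winning offer $\tau=(i,u,v)$ such that $v$ is unmatched and $c_\tau<L_{M(u)}$, replace the edge of $M(u)$ by $\{u,v\}$. These offers have distinct first clients and distinct second clients. No two of them, say $(i,u,v)$ and $(i',u',v')$, remove the same edge $\{u,u'\}$, since $v,u,u',v'$ would then be an augmenting path. The result is therefore a maximum matching.

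Each triple $\tau'\in M$ costs at most $L_{\tau'}+2U_{\tau'}$, and the sum of these bounds has expectation $\sum_{\tau'}x_{\tau'}(L_{\tau'}+2\E[U_{\tau'}])$. A replacement turns a bound of at least $L_{M(u)}$ into a cost of at most $c_\tau$, since $i\in S$. The lemma follows because $Z$ is at most the cost of the resulting matching.
\end{proof}

\begin{lemma}\label{lem:gain}
$\Gamma\ge\frac18G+\frac98W_1+\frac1{1000}D-\frac1{30}(I+W)$.
\end{lemma}

\begin{proof}
For a heavy client $u$ and a triple $\tau\ni u$, let $s(\tau,u):=(4r_u-L_\tau)^+$. Let $N_u:=\sum_{\tau\ni u}x_\tau\,s(\tau,u)$ and $N:=\sum_{u\text{ heavy}}N_u$. If $\tau$ is light, then $s(\tau,u)\le2r_\tau$. If $\tau=(i,u,v)$ is heavy, then
\[
s(\tau,u)\le4(r_u-r_\tau)+(r_u-d(i,u))^++(r_v-d(i,v))^+ .
\]
By \eqref{eq:avg} and Lemma~\ref{lem:ref}, it follows that $N\le5(I+W)$. We now prove three lower bounds on $\Gamma$.

\emph{No offers.}
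We have $d(S,e_\tau)\le L_\tau+2U_\tau-(L_\tau-d(S,e_\tau))^+$ for every $\tau$. Comparing $M_S$ with $M$ gives
\begin{equation}\label{eq:g0}
\Gamma\ge G .
\end{equation}

\emph{Offers from heavy clients.}
Let $\calP$ contain both orderings of each heavy triple with $c_\tau\le3r_\tau$, and let $\kappa=1$. The fraction in Lemma~\ref{lem:swap} is then at least $x_\tau/4$. For $\tau=(i,u,v)\in\calP$, we have $L_{M(u)}-c_\tau\ge r_\tau-s(M(u),u)$. So the expectation in the lemma is at least $(1-p_v)\,r_\tau-N_u$.

A heavy triple that is not used in $\calP$ satisfies
\[
r_\tau<c_\tau-2r_\tau\le\sum_{j\in\hv(\tau)}\big((d(i_\tau,j)-r_j)^++r_j-r_\tau\big).
\]
By \eqref{eq:avg} and \eqref{eq:half}, such triples contribute at most $I$ to $D$. Since $\beta_u\le1$ for every $u$, we obtain
\begin{equation}\label{eq:g1}
\Gamma\ge\tfrac14(D-I-N).
\end{equation}

\emph{Offers from light clients.}
Let $\calP$ consist of the critical triples, with the light client second, and let $\kappa=8000$. For large $\gamma$, the fraction in Lemma~\ref{lem:swap} is at least $\kappa x_\tau/(2+\kappa\beta_u)$. Fix a heavy client $u$, and let $\calP_u$ be the set of offers in $\calP$ with first client $u$. Every $\tau=(i,u,v)\in\calP_u$ has $c_\tau\le3.6\,r_u$ and $L_\tau\le5.6\,r_u$, and $v$ is matched with probability at most $\gamma^{-1/4}$. We show that $\calP_u$ contributes at least $\frac32\beta_ur_u-N_u/200$ to the sum in Lemma~\ref{lem:swap}.

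Suppose first that $\beta_u\ge1/1000$, so that the fraction is at least $0.8\,x_\tau/\beta_u$. Counting only the outcomes with $M(u)\in\calP_u$, the expectation for an offer $\tau\in\calP_u$ is at least
\[
\sum_{\tau'\in\calP_u}x_{\tau'}\,(c_{\tau'}+2r_u-c_\tau)-6\gamma^{-1/4}r_u .
\]
The terms $c_{\tau'}-c_\tau$ cancel when we sum over $\tau\in\calP_u$ with weights $x_\tau$. The contribution is thus at least $0.8\,(2\beta_u-6\gamma^{-1/4})\,r_u\ge\frac32\beta_ur_u$.

Suppose now that $\beta_u<1/1000$, so that the fraction is at least $5x_\tau$. Since $L_{M(u)}-c_\tau\ge0.4\,r_u-s(M(u),u)$, the contribution is at least
\[
5\beta_u\big(0.4\,(1-\gamma^{-1/4})\,r_u-N_u\big)\ge\tfrac32\beta_ur_u-\tfrac1{200}N_u .
\]
Summing over $u$ gives
\begin{equation}\label{eq:g2}
\Gamma\ge\tfrac32W_1-\tfrac1{200}N .
\end{equation}

Finally, add \eqref{eq:g0}, \eqref{eq:g1}, and \eqref{eq:g2} with weights $\frac18$, $\frac1{250}$, and $\frac34$. The weights sum to less than $1$, and $\Gamma\ge0$ by \eqref{eq:g0}. The negative terms total at most $\frac1{1000}I+\frac1{200}N\le\frac1{30}(I+W)$, which proves the lemma.
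\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The opening probabilities are bounded in Lemma~\ref{lem:sample}(a). By the definition of $\Gamma$ and Lemmas~\ref{lem:ref}, \ref{lem:over}, and~\ref{lem:gain},
\[
\E[Z]\le(2+q)\,\conn(x)-\Big[\tfrac18(I+W_1)+\tfrac1{10}W_2\Big]-\tfrac1{1000}D+\tfrac1{30}(I+W)+o(1)\,(I+W+D).
\]
Since $W_3\le\frac23I$, the expression in square brackets is at least $\frac1{14}(I+W)$. Therefore
\[
\E[Z]\le(2+q)\,\conn(x)-\big(\tfrac1{1000}-o(1)\big)(I+W+D).
\]
Once $\gamma$ exceeds an absolute constant, the right-hand side is at most $(2+q)\,\conn(x)$.
\end{proof}

\section{Matching hardness of approximation}\label{sec:hard}

We now show that the factor in Theorem~\ref{thm:alg} cannot be improved. We reduce from \textsc{Label Cover}. An instance is a biregular bipartite graph on $\calA\cup\calB$ with a map $\pi_{ab}:\Sigma\to\Sigma'$ on each edge $ab$. We call the elements of $\Sigma$ \emph{labels} and those of $\Sigma'$ \emph{colors}. An assignment of labels to $\calA$ and colors to $\calB$ satisfies the edge $ab$ if $\pi_{ab}$ maps the label of $a$ to the color of $b$. The \emph{value} of the instance is the largest fraction of edges that one assignment satisfies.

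\begin{proposition}[\cite{ALMSS,Raz}; see also~\cite{Feige}]\label{prop:lc}
For every $\delta>0$, there are finite sets $\Sigma$ and $\Sigma'$ for which it is NP-hard to distinguish instances of value $1$ from instances of value at most $\delta$.
\end{proposition}

\paragraph{Reduction description.}
Fix an integer $\ell\ge3$. A \emph{test} is a tuple $t=(b;\,(a_j)_{j\in\Z_\ell})$, where $b\in\calB$ and the $a_j$ are neighbors of $b$, not necessarily distinct.

For each test, create two clients $z^+$ and $z^-$ for every vector $z\in\Z_\ell^{\Sigma'}$. For every color $c$, make $z^+$ compatible with $(z+\mathbf 1_c)^-$, where $\mathbf 1_c$ is the $c$-th unit vector. We say that this edge has \emph{direction} $c$ and \emph{level} $z_c$. The graph is bipartite, and the edges of any one direction form a perfect matching of the clients of a test. Let $n$ be the size of a perfect matching of the whole graph.

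The facilities are the pairs $(a,s)\in\calA\times\Sigma$. For each test, each position $j$, and each label $s$, let $c:=\pi_{a_jb}(s)$. Declare the facility $(a_j,s)$ \emph{adjacent} to the clients $z^+$ of this test with $z_c=j$, and to its clients $z^-$ with $z_c=j+1$.

A facility and a client are at distance $1$ if they are adjacent, and at distance $3$ otherwise. Two distinct facilities, or two distinct clients, are at distance $2$. This is a metric.

\paragraph{Analysis.}
Let $S$ be a set of facilities, and write $|S|=\xi|\calA|$. In a test $t$, say that a color $c$ is \emph{used at position $j$} if $\pi_{a_jb}(s)=c$ for some $(a_j,s)\in S$. Call $t$ \emph{clean} if no color is used at two positions.

Let $S_a:=\{s:(a,s)\in S\}$ and $k_t:=\sum_j|S_{a_j}|$. At most $k_t$ colors are used in $t$. In a uniformly random test, each $a_j$ is uniform in $\calA$ by biregularity. So the average of $k_t$ is $\ell\xi$.

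\begin{lemma}\label{lem:clean}
Let $K\ge1$ and $\delta:=1/(\ell^7K^2)$. If the \textsc{Label Cover} instance has value at most $\delta$ and $\xi\le K$, then at most a $2/\ell$ fraction of the tests are not clean.
\end{lemma}

\begin{proof}
Call $S_a$ \emph{short} if $|S_a|\le\ell^2K$. By Markov's inequality and a union bound, at most a $1/\ell$ fraction of the tests contain a set $S_{a_j}$ that is not short.

Fix two positions $j\ne j'$. Let $p$ be the fraction of tests in which $S_{a_j}$ and $S_{a_{j'}}$ are short and some color is used at both positions. Give each $a$ a uniformly random label from $S_a$, or any label if $S_a$ is empty. Give each $b$ the image of the label of a uniformly random neighbor. In expectation, this satisfies at least a $p/(\ell^2K)^2$ fraction of the edges. Hence $p\le\ell^4K^2\delta=\ell^{-3}$. A union bound over the pairs of positions completes the proof.
\end{proof}

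The next lemma shows that a perfect matching cannot concentrate on the edges that $S$ serves well.

\begin{lemma}\label{lem:torus}
In a clean test $t$, the average of $d(S,e)$ over the edges of any perfect matching is at least $4-2/\ell+2(1-2/\ell)^{k_t}$.
\end{lemma}

\begin{proof}
For each used color $c$, let $j_c$ be its position. Every edge costs $2$, $4$, or $6$.

An edge costs $2$ only if one open facility is adjacent to both of its clients. In a clean test, this requires that the direction $c$ of the edge is used and that its level is $j_c$. A perfect matching defines a permutation $z\mapsto z+\mathbf 1_{c(z)}$ of $\Z_\ell^{\Sigma'}$. This permutation moves as many vectors into the set $\{z:z_c=j\}$ as out of it. So the matching has equally many edges of direction $c$ at each of the $\ell$ levels. Hence at most a $1/\ell$ fraction of its edges cost $2$.

Now suppose that $z_c\notin\{j_c,j_c+1\}$ for every used color $c$. Then neither $z^+$ nor any client compatible with it is adjacent to an open facility. So the matching edge at $z^+$ costs $6$. At least a $(1-2/\ell)^{k_t}$ fraction of the vectors $z$ have this property.
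\end{proof}

\begin{theorem}\label{thm:hard}
Let $\gamma\ge1$ and $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time $(\gamma,\,2+e^{-2\gamma}-\varepsilon)$-approximation algorithm for \FLM, even on bipartite graphs with a perfect matching. The same holds for randomized algorithms unless $\mathrm{RP}=\mathrm{NP}$.

In particular, no single-factor ratio below the root $\gamma^*=2.01767\ldots$ of $\gamma=2+e^{-2\gamma}$ is achievable.
\end{theorem}

\begin{proof}
Let $\phi:=2e^{-2\gamma}$, and give each facility the opening cost $2n\phi/|\calA|$. (A sufficiently close rational value of $\phi$ works as well.) Let $K:=3/\phi$. Choose $\ell$ large in terms of $\gamma$ and $\varepsilon$, and take $\delta$ from Lemma~\ref{lem:clean}. The reduction has polynomial size.

Suppose that the value is $1$. Open the $|\calA|$ facilities given by a satisfying assignment. In each test, use the perfect matching whose direction is the color of $b$. An edge of level $j$ then costs $2$ at the open facility of $a_j$. This solution has opening cost $2n\phi$ and assignment cost $2n$. The assumed algorithm therefore pays at most
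\begin{equation}\label{eq:yes}
2n\,(\gamma\phi+2+e^{-2\gamma}-\varepsilon).
\end{equation}

Suppose that the value is at most $\delta$, and consider any solution. If $\xi>K$, its opening cost alone exceeds $6n>2n(\gamma\phi+2+e^{-2\gamma})$. Otherwise, Lemmas~\ref{lem:clean} and~\ref{lem:torus} and Jensen's inequality show that its cost is at least
\[
2n\Big(\xi\phi+2+(1-2/\ell)^{\ell\xi}-7/\ell\Big)\ge2n\big(\xi\phi+2+e^{-2\xi}-\varepsilon/2\big),
\]
where $\ell$ is large enough for the inequality to hold for all $\xi\le K$. The convex function $\xi\phi+e^{-2\xi}$ is minimized at $\xi=\gamma$. So every solution costs at least $n\varepsilon$ more than \eqref{eq:yes}, and the algorithm distinguishes the two cases of Proposition~\ref{prop:lc}. For a randomized algorithm, use Markov's inequality and repetition.

Finally, a $(\gamma^*-\varepsilon)$-approximation is a $(\gamma^*,\,2+e^{-2\gamma^*}-\varepsilon)$-approximation.
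\end{proof}

The same construction gives an unconditional lower bound for \eqref{lp}. Take the complete bipartite graph on $\calA=\{1,\dots,k\}$ and $\calB=\Sigma^{\calA}$, with $\Sigma=\Sigma'=\Z_{k^3}$ and $\pi_{ab}(s)=s+b_a$. For any labels on $\calA$, the $k$ images at a random $b$ are independent and uniform. So the value is at most $2/k$.

On the other hand, open every facility to extent $1/|\Sigma|$. Assign each edge of direction $c$ and level $j$ to the facility $(a_j,\pi_{a_jb}^{-1}(c))$, also to extent $1/|\Sigma|$. This is feasible for \eqref{lp}, with $\open(y)=2n\phi$ and $\conn(x)=2n$. Hence no rounding of \eqref{lp} achieves $(\gamma,\,2+e^{-2\gamma}-\varepsilon)$, whatever its running time.

For small $\gamma$, unmatched clients lead to a stronger lower bound.

\begin{proposition}\label{prop:star}
Let $\gamma\ge1$ and $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time $(\gamma,\,1+4e^{-\gamma}-\varepsilon)$-approximation algorithm for \FLM, even when the compatibility graph is a union of stars.
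\end{proposition}

\begin{proof}
In the reduction, keep only the facilities and the $n$ clients $z^+$. If some $z^+$ has no adjacent facility, the value is below $1$ and we are done. For each $z^+$ and each facility adjacent to it, add a client that is co-located with this facility and compatible only with $z^+$. A star then costs $1$ if its center is adjacent to an open facility, and $3+2=5$ otherwise.

Use opening costs $n\phi/|\calA|$ with $\phi:=4e^{-\gamma}$, and let $K:=5/\phi$. Value $1$ gives a solution with opening cost $n\phi$ and assignment cost $n$. In a clean test, at least a $(1-1/\ell)^{k_t}$ fraction of the stars cost $5$. As in Theorem~\ref{thm:hard}, value at most $\delta$ forces a total cost of at least
\[
n\,\min_{\xi\ge0}\big(\xi\phi+1+4e^{-\xi}-\varepsilon/2\big)=n\,\big(\gamma\phi+1+4e^{-\gamma}-\varepsilon/2\big).\qedhere
\]
\end{proof}

\section{Discussion and future directions}\label{sec:concl}

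Theorems~\ref{thm:alg} and~\ref{thm:hard} determine the bifactor approximability of \FLM for all $\gamma\ge\gamma_0$. In this range, \eqref{lp} is as strong as any polynomial-time method, and leaving clients unmatched does not make the problem harder. The rounding never looks at the opening costs. So it also rounds any fractional solution with $\sum_iy_i\le k$ to at most $\gamma k$ facilities in expectation, with the same assignment factor.

The main open problem is to lower $\gamma_0$. We made no attempt to optimize it, and our proof needs $\gamma_0>10^{15}$. It cannot be lowered to $1$, since the bound of Proposition~\ref{prop:star} exceeds $2+e^{-2\gamma}$ for $\gamma<\ln(2+\sqrt3)\approx1.317$. We conjecture that Theorem~\ref{thm:alg} holds from $\gamma^*=2.01767\ldots$ onward, which would make $\gamma^*$ the approximation threshold of \FLM. We do not have a proof of this, even for perfectly matchable graphs. Our analysis gives separate parts of the budget to clustering, to feedback, and to replacements, and near $\gamma=2$ the same samples would have to serve all three purposes.

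Our hardness proof depends on the structure of the compatibility graph and does not apply to complete graphs. It would be interesting to know whether the even-constrained problem of~\cite{KSA} is harder to approximate than \UFL. The robust and prize-collecting versions proposed in~\cite{ABBMS} are also natural targets. Inequality \eqref{eq:half} fails for them, so new kinds of replacements would be needed.

\end{document}
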